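# Global Asymptotic and Finite-Time Stabilization of Linear Systems by Bounded Linear Time-Varying Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies global stabilization of linear systems by the feedback $u=\sigma(K(t)x)$, where $\sigma$ is the standard saturation and the gain depends on time only. No constant gain globally stabilizes a chain of three or more integrators, and the known time-varying designs are semi-global. We show that periodic gains remove this obstruction completely. Every linear system that is asymptotically null controllable with bounded controls is globally stabilized by cycling through at most $n$ nonzero constant gains, where $n$ is the system order. As a consequence, every semi-global linear prescribed-time controller has a periodic extension that is globally finite-time stabilizing. We also compare the settling time with the minimum time $T^*(x)$ over all bounded controls. If the system is controllable, then for any $T>0$ a single gain steers every state $x$ to zero within $\max\{T,1600n^5T^*(x)\}$. A periodic gain attains $T^*(x)$ up to a logarithmic factor for large states, uniformly in the initial time. A closed-form controller for integrator chains illustrates the results.

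## 1 Introduction

A linear system can be globally stabilized by bounded controls if and only if it is stabilizable and has no pole in the open right-half plane [1]. The simplest bounded controller is a saturated linear feedback. It achieves global stabilization for neutrally stable systems and for some systems with double poles on the imaginary axis [2]. However, Fuller [3] and Sussmann and Yang [4] proved that it fails for chains of three or more integrators, whatever the constant gain.

Two lines of research grew out of this obstruction. The first gives up linearity. It uses nested saturations or sums of saturations [1, 5], or gains that depend on the state [6, 7]. Such nonlinear laws can converge in finite time [7], and for systems of oscillators they can be asymptotically time optimal [8]. The second line keeps linearity and settles for semi-global stabilization, in which the gain is tuned to a known bounded set of initial states [9].

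Prescribed-time control by time-varying high gains [10] has so far followed the second line when the input is bounded. Zhou [11, 12] used a parametric Lyapunov equation (PLE) to obtain semi-global prescribed-time stabilization for systems whose poles are all imaginary. Xie and Zhou [13] recently extended this to systems that also have stable poles. These designs give no guarantee outside the chosen set, and they do not compare the settling time of a general system with the minimum time.

In this paper, we show that a feedback that is linear in the state can be global, and that it can also be fast. The results are as follows.

1. A periodic gain, which can be chosen piecewise constant or smooth, achieves global asymptotic stabilization whenever any bounded controller does (Theorem 1).
2. Any linear prescribed-time controller, including that of [13], extends to a globally finite-time stabilizing periodic gain (Theorem 2).
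3. One gain, independent of the initial state, matches the minimum time of all large states within a factor that depends only on $n$ (Theorem 3).
4. A periodic gain matches it within a logarithmic factor, from every initial time (Theorem 4).

To the best of our knowledge, the first result is new even for the triple integrator. Time dependence is known to remove other obstructions to stabilization, notably for driftless systems [14].

The proof of Theorem 1 adapts the recursive design and the small-input small-state argument of [1, 5]. The new point is that the hierarchy of saturation levels used there can be replaced by a hierarchy of dwell times. Theorem 3 combines a doubling schedule with Lewis' change of density [15] and an inequality of Kós [16]. Theorem 4 distributes a Korobov-type feedback [7] over time, using ridge-function representations of the kind found in [18, 19].

**Notation:** The symbol $\|\cdot\|$ stands for the Euclidean norm and the induced matrix norm, and $|y|_P=(y^{\mathrm T}Py)^{1/2}$ for $P>0$. The function $\sigma(v)=\operatorname{sign}(v)\min\{|v|,1\}$ acts on vectors componentwise. The letters $c$ and $C$ denote positive constants that may change from line to line.

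## 2 Problem Formulation and Preliminaries

### 2.1 Problem Formulation

We study the closed-loop system
$$\dot x=Ax+Bu,\qquad u=\sigma(K(t)x),\qquad x\in\mathbf R^n,\ u\in\mathbf R^m. \tag{1}$$
Zero columns of $B$ are discarded. While $K$ is bounded, no nonzero solution can reach the origin. Finite-time convergence therefore requires singular gains, as in [10–13].

**Definition 1.** A measurable gain $K$ is *admissible* if it has a locally finite set of *singular instants* such that $K$ is bounded on $[a,b]$ whenever $(a,b]$ contains none of them.

Since $u$ is bounded, each solution has a limit at a singular instant, and it is continued from that limit. Forward solutions thus exist and are unique. Let $\mathcal T(t_0,x)\in[0,\infty]$ be the time that the solution with $x(t_0)=x$ takes to reach the origin, where it then stays.

**Definition 2.** Suppose that the origin of (1) is Lyapunov stable. The system is *globally finite-time stable* (GFTS) if $\mathcal T(t_0,x)<\infty$ for all $t_0$ and $x$. Following [13], it is *exact $T$-FTS* on a set $\Omega$ if $\mathcal T(0,x)=T$ for all nonzero $x\in\Omega$.

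**Problem 1** (global asymptotic stabilization). Find a bounded gain that makes (1) uniformly globally asymptotically stable and locally exponentially stable.

**Problem 2** (global finite-time stabilization with a prescribed time). Given a bounded set $\Omega$ and $T>0$, find an admissible gain that makes (1) both GFTS and exact $T$-FTS on $\Omega$.

**Remark 1.** Stability and exactness will be automatic in our solutions to Problem 2. On a bounded time interval, small initial states give uniformly small solutions. To see this, use Gronwall's inequality up to a time $\eta$ before a singular instant, and note that the input contributes only $O(\eta)$ during the remaining time. Hence the origin is stable if, from arbitrarily late times, some neighborhood of it is steered to zero at a common instant. For periodic gains this stability is uniform. Moreover, no nonzero solution vanishes before the first singular instant.

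### 2.2 Assumptions and Discussions

**Assumption 1.** $(A,B)$ is stabilizable, and no eigenvalue of $A$ has positive real part.

**Assumption 2.** $(A,B)$ is controllable, and no eigenvalue of $A$ has positive real part.

Assumption 1 is necessary for Problem 1, even if arbitrary bounded controls are allowed [1]. Assumption 2 is necessary for Problem 2, because an uncontrollable mode cannot vanish in finite time.

To measure speed, define the compact, convex, symmetric sets
$$Z(a,b)=\Big\{\int_a^b e^{-At}Bu(t)\,\mathrm dt:\ u(t)\in[-1,1]^m\Big\}.$$
The states that can be steered to zero in time $T$ are exactly those in $Z(0,T)$. The minimum time is $T^*(x)=\inf\{T:x\in Z(0,T)\}$, and every controller satisfies $\mathcal T(t_0,x)\ge T^*(x)$. The following lemma is proved in Appendix A.

**Lemma 1.** Let Assumption 2 hold, and let $a,\lambda>0$. If $b\ge\big(1+\frac{25}{2}n^2(1+\lambda)\big)a$, then $\lambda Z(0,a)\subseteq Z(a,b)$.

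Since $Z(0,a)$ is a neighborhood of the origin, $Z(a,b)$ contains any given ball when $b$ is large.

### 2.3 Existing Solution

Under Assumption 2, Theorem 2 of [13] provides the gain
$$K(t)=-\Big(\frac12+\eta\Big)B^{\mathrm T}P\Big(\frac{T\gamma_0}{T-t}\Big),\qquad t\in[0,T), \tag{2}$$
where $\eta\ge0$ and $P(\gamma)$ is obtained from two nested PLEs. For large $T$, this gain steers an ellipsoid containing $\Omega$ to the origin at time $T$. Enlarging the ellipsoid forces $\gamma_0\downarrow0$ and $T\to\infty$, so no single gain of this family is guaranteed to serve all initial states.

## 3 Main Results

### 3.1 Dwell-Time Approach and Solution to Problem 1

Fix $h>0$ such that $\omega h\notin\pi\mathbf Z$ for every nonzero imaginary eigenvalue $\mathrm i\omega$ of $A$. All small $h$ qualify, so any prescribed period is a multiple of such an $h$. Fix also a piecewise continuous pulse $\chi:\mathbf R\to[0,1]$ that vanishes outside $[0,1)$ and has positive integral. We use $h$-periodic gains of the form
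$$K(t)=\sum_{j=1}^r\chi\Big(\frac{t-t_j}{\delta_j}\Big)K_j,\qquad t\in[0,h), \tag{3}$$
where the matrices $K_j$ are constant and the slots $[t_j,t_j+\delta_j]\subset(0,h)$ are disjoint. The gain is piecewise constant if $\chi$ is the indicator of $[0,1)$, and smooth if $\chi$ is smooth.

We also need robustness to disturbances that are small apart from rare bursts. Let $\mathcal W(\eta,M,\tau)$ consist of the functions $w=w'+w''$ such that
$$\sup_t\int_t^{t+h}\|w'\|\le\eta,\qquad \|w''(t)\|\le M,\qquad w''=0\ \text{ outside }\bigcup_{k\ge0}[k\tau,k\tau+M].$$

**Theorem 1.** Problem 1 is solvable if and only if Assumption 1 holds. In that case there is a gain (3), with $r\le n$, that has the following properties.

1. System (1) is uniformly globally asymptotically stable and locally exponentially stable.
2. For every $\varepsilon>0$ there is $\eta>0$, and then for every $M\ge0$ there is $N>0$, such that the following holds. If $\tau\ge N$ and $w\in\mathcal W(\eta,M,\tau)$, every solution of $\dot x=Ax+B\sigma(K(t)x)+w$ satisfies
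$$\|x(t)\|\le\varepsilon\quad\text{on }[k\tau+N,(k+1)\tau]\quad\text{for all large }k. \tag{4}$$

The proof is given in Appendix B. Each slot damps one zero eigenvalue or one imaginary pair, and its gain comes from a Sylvester equation. Saturation helps here. A slot of length $\delta$ disturbs the modes treated earlier by only $O(\delta)$, however large the state is.

### 3.2 Solution to Problem 2

**Theorem 2.** Let Assumption 2 hold, and let $K$ be the gain of Theorem 1. Let $K_0$ be any measurable gain on $[0,T)$, bounded on compact subintervals, under which (1) steers $\Omega$ and a neighborhood of the origin to zero as $t\uparrow T$. Then, for every sufficiently large multiple $\tau$ of $h$, the $\tau$-periodic gain equal to $K_0$ on $[0,T)$ and to $K$ on $[T,\tau)$ solves Problem 2.

**Proof.** Choose $\varepsilon>0$ such that $K_0$ steers the ball $\|x\|\le\varepsilon$ to zero. Every closed-loop solution satisfies $\dot x=Ax+B\sigma(K(t)x)+w$, where $\|w\|\le2\sqrt m\|B\|$ and $w$ vanishes outside the intervals $[k\tau,k\tau+T]$. Apply Item 2 of Theorem 1 with $M=\max\{T,2\sqrt m\|B\|\}$, and take $\tau>\max\{N,T\}$. Then $\|x(k\tau)\|\le\varepsilon$ for some $k$, and hence $x(k\tau+T)=0$. Stability and exactness follow from Remark 1. ∎

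In particular, one may take (2) as $K_0$. The trajectories starting in $\Omega$ are unchanged, and all other trajectories now reach the origin in finite time as well.

### 3.3 Comparison with the Minimum Time

We first construct a prescribed-time gain whose domain is comparable to $Z(0,T)$. Let $b_i(t)$ be the $i$-th column of $e^{-At}B$.

**Lemma 2.** Let $(A,B)$ be controllable and $T>0$. Let $L\in\mathbf R^{n\times n}$ maximize $|\det L|$ subject to $\sum_i\int_0^T\|Lb_i(t)\|\,\mathrm dt\le n$. Define
$$w_i(t)=\frac1{\|Lb_i(t)\|},\qquad W(t)=\sum_{i=1}^m\int_t^Tw_ib_ib_i^{\mathrm T},$$
$$K_T(t)=-\operatorname{diag}(w_i(t))\,B^{\mathrm T}e^{-A^{\mathrm T}t}\,W^{-1}(t)\,e^{-At},\qquad t\in[0,T). \tag{5}$$
Then $K_T$ steers the ellipsoid $\|Lx\|\le1$ to zero at time $T$ without saturating. This ellipsoid contains $n^{-1/2}Z(0,T)$.

The proof is given in Appendix A.

**Theorem 3.** Let Assumption 2 hold, let $T>0$, and put $\kappa=40n^{5/2}$. Set $T_0=0$ and $T_j=\kappa^{j-1}T$ for $j\ge1$. Then the gain
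$$K(t)=K_{T_{j+1}-T_j}(t-T_j),\qquad t\in[T_j,T_{j+1}),$$
solves Problem 2 for $\Omega=n^{-1/2}Z(0,T)$, and this set contains $Z(0,T/\kappa)$. Moreover,
$$T^*(x)\le\mathcal T(0,x)\le\max\{T,\ 1600\,n^5\,T^*(x)\},\qquad\forall x\in\mathbf R^n. \tag{6}$$

**Proof.** Since $1+\frac{25}2n^2(1+2\sqrt n)\le\kappa$, Lemma 1 gives
$$2Z(0,a)\subseteq n^{-1/2}Z(a,\kappa a),\qquad\forall a>0. \tag{7}$$
Taking $a=T/\kappa$ shows that $Z(0,T/\kappa)\subseteq\Omega$. By Lemma 2, $\Omega$ is steered to zero at time $T$.

Now let $T^*(x)>T/\kappa$, and let $j\ge1$ be the least index with $T^*(x)\le T_j$. Then $T_j<\kappa T^*(x)$. Whatever input has been applied before $T_j$, we have
$$e^{-AT_j}x(T_j)\in x+Z(0,T_j)\subseteq2Z(0,T_j)\subseteq n^{-1/2}Z(T_j,T_{j+1}).$$
Thus $x(T_j)\in n^{-1/2}Z(0,T_{j+1}-T_j)$, and Lemma 2 gives $x(T_{j+1})=0$. Since $T_{j+1}<\kappa^2T^*(x)$, this proves (6).

A solution starting at $t_0>0$ can be extended back to time $0$ with zero input. The same argument, with $j$ large, then shows that it reaches the origin. Remark 1 completes the proof. ∎

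**Remark 2.** The semi-global problem of [13] has no solution if $T<T^*(\Omega):=\sup_{x\in\Omega}T^*(x)$. By Theorem 3, it has a linear solution whenever $T\ge40n^{5/2}T^*(\Omega)$. Its least feasible time is thus determined up to a factor independent of $A$, $B$, $m$ and $\Omega$.

The gain of Theorem 3 becomes slower as time passes, so (6) is tied to the initial time $0$. The next theorem removes this dependence.

**Theorem 4.** Let Assumption 2 hold, let $s,T>0$, and let $\Omega$ be a compact subset of the interior of $n^{-1/2}Z(0,T)$. Then Problem 2 is solved by a periodic gain, with two singular instants per period, for which there is a constant $C$ such that
$$\mathcal T(t_0,x)\le C\big(1+T^*(x)\big)\ln^{1+s}\big(2+T^*(x)\big),\qquad\forall t_0\ge0,\ x\in\mathbf R^n. \tag{8}$$

The proof is given in Appendix C. It uses Lyapunov's convexity theorem and produces a gain that is only measurable between singular instants. Theorem 4 is therefore an existence result, whereas Theorems 1–3 give design procedures.

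## 4 An Example

Consider the chain $\dot x_i=x_{i+1}$ for $i<n$, $\dot x_n=u$. For this system the dwell-time idea gives a finite-time controller in closed form. For any period $T>0$, let $t_0=0$ and $t_j=3^{j-n}T$, $j=1,\dots,n$. On $[0,T]$, define
$$p_j(t)=\prod_{i=j}^n(t_i-t),\qquad y_j=\sum_{k=1}^{n-j+1}(-1)^kp_j^{(k)}(t)\,x_{n-k+1}.$$
We claim that the $T$-periodic feedback
$$u=-\sigma\big(y_j/p_j(t)\big),\qquad t\in[t_{j-1},t_j), \tag{9}$$
makes the chain GFTS.

Differentiation gives a telescoping sum, and hence $\dot y_j=-\dot p_ju$ on $[0,T]$. This identity has three consequences.

- Before the $j$-th slot, $|y_j|$ grows by at most $p_j(0)-p_j(t_{j-1})$.
- During the slot, $y_j/p_j$ is constant if its modulus is at most $1$, and its modulus increases otherwise. So $u$ is constant, and $|y_j(t_j)|=\max\{0,|y_j(t_{j-1})|-p_j(t_{j-1})\}$.
- A later slot produces no net change in $y_j$, because $u$ is constant on it and $p_j$ vanishes at both of its ends.

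Therefore
$$|y_j(T)|\le\max\{0,|y_j(0)|-d_j\},\qquad d_j=2p_j(t_{j-1})-p_j(0).$$
Here $d_j>0$, since $p_j(t_{j-1})/p_j(0)\ge1-\sum_{k=1}^n3^{-k}>\frac12$. If $x_{j+1},\dots,x_n$ vanish at both ends of a period, then $y_j=(n-j+1)!\,x_j$ at both ends. By downward induction on $j$, every $x_j$ vanishes at all large multiples of $T$. Small states vanish after one period, so Remark 1 proves the claim.

For the triple integrator with $T=9$, the feedback (9) is $u=-\sigma(U)$, where
$$U=\begin{cases}\dfrac{6x_1+(26-6t)x_2+(39-26t+3t^2)x_3}{(1-t)(3-t)(9-t)},&0\le t<1,\\[3mm]\dfrac{2x_2+(12-2t)x_3}{(3-t)(9-t)},&1\le t<3,\\[3mm]\dfrac{x_3}{9-t},&3\le t<9.\end{cases}$$
Table 1 shows one period of the exact response.

**Table 1**: Response from $x(0)=(D,0,0)^{\mathrm T}$ with $D\ge9/2$

| Slot | Input | State at the end of the slot |
|---|---|---|
| $[0,1)$ | $-1$ | $(D-1/6,\ -1/2,\ -1)$ |
| $[1,3)$ | $11/16$ | $(D-9/4,\ -9/8,\ 3/8)$ |
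| $[3,9)$ | $-1/16$ | $(D-9/2,\ 0,\ 0)$ |

## 5 Conclusion

A saturated linear feedback with a periodic gain globally stabilizes every linear system that any bounded controller can globally stabilize. For controllable systems, global finite-time convergence is compatible with exact prescribed-time convergence on a given bounded set. The settling time of large states can be kept within a polynomial in $n$ times the minimum time, or within a logarithmic factor of it if the gain must be periodic. We have not determined the best dependence on $n$ in (6), or whether the logarithm in (8) can be removed.

## Appendix

### A: The Proofs of Lemmas 1 and 2

***Proof of Lemma 1***: Kós [16] (see also [17, Eq. (1.1)]) proved that every sum $f(t)=\sum_{j=1}^na_je^{\lambda_jt}$ with $a_j,\lambda_j\in\mathbf C$ and $\Re\lambda_j\ge0$ satisfies
$$|f(0)|\le10\,\frac{5n}{5n-1}\,n^2\int_0^1|f|\le\frac{25}2n^2\int_0^1|f|.$$
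The matrix $A$ is a limit of complex matrices with distinct eigenvalues in the closed left-half plane. So the inequality applies to $f(t)=p^{\mathrm T}b_i(t)$, for any $p\in\mathbf R^n$, and to its shifts and positive time rescalings. Apply it on $[t,t+b-a]$ and integrate over $t\in[0,a]$. This gives
$$\int_0^a|f|\le\frac{25n^2a}{2(b-a)}\int_0^b|f|\le\frac1{1+\lambda}\int_0^b|f|,$$
that is, $\lambda\int_0^a|f|\le\int_a^b|f|$. The support function of $Z(a,b)$ is $p\mapsto\sum_i\int_a^b|p^{\mathrm T}b_i|$, so the inclusion follows. ∎

***Proof of Lemma 2***: The choice of $L$ is that of Lewis [15]. By controllability, the constraint function is a norm on matrices. Hence a maximizer exists, it is invertible, and the constraint is active. Varying $L$ to $(I+\epsilon X)L$ shows that $LW(0)L^{\mathrm T}$ is a multiple of $I$. Its trace is $\sum_i\int_0^T\|Lb_i\|=n$, so $LW(0)L^{\mathrm T}=I$.

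Put $z(t)=e^{-At}x(t)$. Without saturation, the closed loop is $\dot z=\dot WW^{-1}z$. Its solution is $z(t)=W(t)L^{\mathrm T}Lx(0)$, which tends to zero as $t\uparrow T$. The inputs are $u_i=-w_i(Lb_i)^{\mathrm T}Lx(0)$, so $|u_i|\le\|Lx(0)\|$. This proves the first claim.

For $x\in Z(0,T)$ and any unit vector $e$, the Cauchy–Schwarz inequality gives
$$e^{\mathrm T}Lx\le\sum_i\int_0^T|e^{\mathrm T}Lb_i|\le\Big(\sum_i\int_0^Tw_i(e^{\mathrm T}Lb_i)^2\Big)^{1/2}\Big(\sum_i\int_0^T\frac1{w_i}\Big)^{1/2}=\sqrt n.$$
This proves the second claim. ∎

### B: The Proof of Theorem 1

Necessity was recalled in Section 2.2. For sufficiency, it is enough to prove local exponential stability and Item 2. Indeed, Item 2 with $w=0$ shows that every solution enters the local domain of attraction, and global asymptotic stability of a periodic system is uniform.

***Step 1: Reduction.*** Write $A=A_{\mathrm c}\oplus A_{\mathrm s}$, where $A_{\mathrm s}$ is Hurwitz and $A_{\mathrm c}$ has imaginary spectrum. The $x_{\mathrm c}$-subsystem is controllable. Suppose that the result holds for it, and use the same feedback for the full system. Local exponential stability is inherited by the cascade.

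For $\eta\le1$, the state $x_{\mathrm s}$ is eventually bounded by a constant that depends only on $M$. If $N\ge M$, its forcing on the intervals in (4) has integral $O(\varepsilon+\eta)$ per period. After enlarging $N$, we get $\|x_{\mathrm s}\|\le C(\varepsilon+\eta)$ on these intervals, with $C$ independent of $M$. This gives Item 2.

We may thus assume that $(A,B)$ is controllable and $A$ has imaginary spectrum. We use induction on $n$, the case $n=0$ being empty. Choose coordinates $x=(\xi,\zeta)$ in which
$$\dot\xi=A_1\xi+B_1u,\qquad\dot\zeta=A_{21}\xi+S\zeta+B_2u,$$
where $S=0\in\mathbf R$ or $S=\left[\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right]$ with $\omega\neq0$. The pair $(A_1,B_1)$ is controllable. Let $\bar K(t)$ be its gain from the induction hypothesis, and let $\mathcal I\subset(0,h)$ be an open interval disjoint from the slots of $\bar K$.

***Step 2: The new slot.*** Let $\Phi(t,t')$ be the transition matrix of $A+B[\bar K(t),0]$. Put $R=e^{Sh}$ and fix $t_*\in\mathcal I$. Then
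$$\Phi(t_*+h,t_*)=\begin{bmatrix}\Phi_1&0\\\Phi_2&R\end{bmatrix},$$
where $\Phi_1$ is Schur stable and $R$ is orthogonal. So the Sylvester equation $\Pi\Phi_1+\Phi_2=R\Pi$ has a solution $\Pi$. Define
$$\Gamma(t)=e^{S(t-t_*)}[\Pi,\ I]\,\Phi(t_*,t).$$
The last block of $\Gamma(t)$ is $I$, and periodicity gives $\Gamma(t)\Phi(t+h,t)=R\Gamma(t)$.

On $\mathcal I$ we have $\Gamma(t)B=e^{S(t-t_*)}[\Pi,I]e^{-A(t-t_*)}B$. By controllability, this is not identically zero. Choose $\bar t\in\mathcal I$ such that $D=\Gamma(\bar t)B\ne0$, and write $\Gamma=\Gamma(\bar t)$. In the two-dimensional case $R$ has no real eigenvector, by the choice of $h$. Hence, in both cases,
$$\|y\|\le C\big(\|D^{\mathrm T}y\|+\|D^{\mathrm T}Ry\|\big)\qquad\text{for all }y. \tag{10}$$

For small $\delta\le1$, with $[\bar t,\bar t+\delta]\subset\mathcal I$, define the $h$-periodic gain
$$K(t)=[\bar K(t),\ 0]-\chi\Big(\frac{t-\bar t}\delta\Big)D^{\mathrm T}\Gamma,\qquad t\in[0,h).$$
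The slots are disjoint, so $u=\sigma(\bar K\xi)+v$, where $v=-\sigma(\chi D^{\mathrm T}\Gamma x)$ is supported in the new slots.

Choose $\varepsilon_1>0$ such that $\bar K(t)\xi$ is unsaturated whenever $\|\xi\|\le\varepsilon_1$. The $\xi$-subsystem receives a disturbance in $\mathcal W(C\delta+\eta,M,\tau)$. By the induction hypothesis, if $\delta$ and $\eta$ are small, independently of $M$, there is $N_1=N_1(M)\ge M$ such that for $\tau\ge N_1$,
$$\|\xi\|\le\varepsilon_1\ \text{ and }\ w''=0\ \text{ a.e. on }[k\tau+N_1,(k+1)\tau]\quad\text{for all large }k. \tag{11}$$
Call a period $[\bar t+jh,\bar t+(j+1)h]$ *quiet* if both conditions in (11) hold on it.

***Step 3: Decrease over quiet periods.*** In this step, constants do not depend on $\delta$, $\eta\le1$, $M$ or $\tau$. Put $\mu(r)=\min\{1,r\}$ and $\psi(r)=r\mu(r)$. The function $\psi$ is increasing, and $\psi(\lambda r)\le\lambda^2\psi(r)$ for $\lambda\ge1$. In particular, $\psi(r+r')\le4\psi(r)+4\psi(r')$.

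Let $x$ and $x^+$ be the states at the two ends of a quiet period, and let $y=\Gamma x$ and $y^+=\Gamma x^+$. On the new slot, Gronwall's inequality gives
$$\|x(t)-x\|\le C(\delta\|x\|+\eta),\qquad\|v(t)\|\le C\big(\mu(\|x\|)+\eta\big). \tag{12}$$
Since $u=\bar K\xi+v$ throughout the period, variation of constants gives
$$\xi^+=\bar\Phi_1\xi+O\big(\delta\mu(\|x\|)+\eta\big),\qquad R^{-1}y^+=y+D\!\int\! v+O\big(\delta^2\mu(\|x\|)+\eta\big), \tag{13}$$
where $\bar\Phi_1$ is similar to $\Phi_1$.

For real $q,e$ and $\chi\in[0,1]$, we have
$$q\,\sigma(\chi q)\ge\chi\psi(|q|),\qquad|q|\,\big|\sigma(\chi(q+e))-\sigma(\chi q)\big|\le4|e|\,\mu(|q|).$$
If $\chi|q|\le2$, the second inequality follows from the Lipschitz property of $\sigma$. If $\chi|q|>2$, its left side is at most $2|q|$ and vanishes unless $|e|>|q|/2$. Apply both inequalities to the components of $D^{\mathrm T}y$ and use (12). This gives
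$$y^{\mathrm T}D\!\int\! v\le-c\delta\,\psi(\|D^{\mathrm T}y\|)+C\delta^2\psi(\|x\|)+C\eta.$$

Let $Q>0$ solve $\bar\Phi_1^{\mathrm T}Q\bar\Phi_1-Q=-I$, and define the positive definite form $V(x)=|\xi|_Q^2+\|\Gamma x\|^2$. Squaring (13) and using $\mu^2\le\psi$, we obtain
$$V(x^+)\le V(x)-c\|\xi\|^2-c\delta\,\psi(\|D^{\mathrm T}y\|)+C\delta^2\psi(\|x\|)+C\eta(1+\|x\|). \tag{14}$$
By (10) and (13), for small $\delta$,
$$\|x\|\le C\big(\|\xi\|+\|D^{\mathrm T}y\|+\|D^{\mathrm T}y^+\|+\eta\big).$$
Apply $\psi$ to this inequality, and add (14) over two consecutive quiet periods. For small $\delta$ the terms of order $\delta^2$ are absorbed. The state $x^{++}$ after the two periods therefore satisfies
$$V(x^{++})\le V(x)-c\delta\,\psi(\|x\|)+C\eta(1+\|x\|). \tag{15}$$
Fix such a $\delta$. If $w=0$ and $x$ is small, both periods are quiet and $\psi(\|x\|)=\|x\|^2$. So (15) proves local exponential stability.

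***Step 4: Proof of Item 2.*** Let $U=\sqrt V$. Given $\varepsilon$, choose $\varepsilon'>0$ such that, for small $\eta$, the bound $U\le2\varepsilon'$ implies $\|x\|\le\varepsilon$ during the next $2h$ time units, as long as $w''=0$. On the set $U\ge\varepsilon'$, the ratio $\psi(\|x\|)/(1+\|x\|)$ is bounded below. Hence, after decreasing $\eta$, (15) gives a $\beta>0$ such that
$$U(x^{++})\le\max\{U(x)-\beta,\ 2\varepsilon'\}. \tag{16}$$
Neither $\eta$ nor $\beta$ depends on $M$.

Now fix $M$, and consider large $k$. Let $a_k$ be the first point of $\bar t+h\mathbf Z$ that is at least $k\tau+N_1$. Let $a_k'$ be the last point of $a_k+2h\mathbf Z$ that is at most $(k+1)\tau$. By (11), all periods in $[a_k,a_k']$ are quiet.

The gap $[a_k',a_{k+1}]$ has length at most $N_1+3h$. On it, $\xi$ starts within $\varepsilon_1$ of zero and its forcing has bounded integral, so $\xi$ stays bounded. Since $S$ is skew-symmetric, $\|\zeta\|$ changes by a bounded amount. Also $|U-\|\zeta\||\le C\|\xi\|$. Therefore
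$$U(x(a_{k+1}))\le U(x(a_k'))+M_1,$$
where $M_1$ depends on $M$ but not on $\tau$, $k$ or the solution.

Choose an integer $l$ with $l\beta\ge M_1+1$, and put $N=N_1+(2l+1)h$. For $\tau\ge N$ we have $a_k'\ge a_k+2lh$, so (16) gives
$$U(x(a_{k+1}'))\le\max\{U(x(a_k'))-1,\ 2\varepsilon'\}.$$
Thus $U(x(a_k'))\le2\varepsilon'$ for all large $k$. Using (16) again, for all large $k$ we have $U\le2\varepsilon'$ at every point $a_k+2jh\le a_k'$ with $j\ge l$. The choice of $\varepsilon'$ now gives (4).

Each induction step adds one slot, so $r\le n$. ∎

### C: The Proof of Theorem 4

We first establish three lemmas. The first says that a linear gain can produce any mixture of saturated linear functions, up to an explicit error.

**Lemma 3.** Let Assumption 2 hold and $M>0$. There are $\tau_0,C_0>0$ with the following property. Let $\mu_1,\dots,\mu_n$ be signed Borel measures on $\mathbf R^n$ with bounded support and total variation at most $M$. Let $F(x)$ have components $F_l(x)=\int\sigma(\ell^{\mathrm T}x)\,\mathrm d\mu_l(\ell)$. Then some bounded measurable gain on $[0,\tau_0)$ maps every $x(0)=x$ to $x(\tau_0)=e^{A\tau_0}(x+F(x)+e(x))$, where
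$$\|e(x)\|\le C_0\sum_{l=1}^n\int\sup_{\|d\|\le C_0}\big|\sigma(\ell^{\mathrm T}(x+d))-\sigma(\ell^{\mathrm T}x)\big|\,\mathrm d|\mu_l|(\ell). \tag{17}$$

**Proof.** Reflect the negative part of $\mu_l$ by $\ell\mapsto-\ell$, and add an atom at $\ell=0$. We may then assume that $\mu_l/M$ is a probability measure. It is the image of Lebesgue measure under a bounded Borel map $\ell_l:[0,1]\to\mathbf R^n$.

By Lemma 1, there are consecutive intervals $\mathcal I_1,\dots,\mathcal I_n$, with union $[0,\tau_0)$, and controls $u^l$ such that
$$\int_{\mathcal I_l}e^{-At}Bu^l(t)\,\mathrm dt=M\mathbf e_l,$$
where $\mathbf e_l$ is the $l$-th unit vector. By the bang-bang principle [20], we may take $u^l(t)\in\{-1,1\}^m$.

Put $g=(e^{-At}Bu^l,1)$. By Lyapunov's convexity theorem [20], every measurable subset of $\mathcal I_l$ splits into two parts on which $g$ has equal integrals. Repeated splitting defines the binary digits of a measurable map $\theta_l:\mathcal I_l\to[0,1]$. This map satisfies
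$$\int_{\mathcal I_l}g(t)\varphi(\theta_l(t))\,\mathrm dt=\int_{\mathcal I_l}g\ \int_0^1\varphi \tag{18}$$
for indicators $\varphi$ of dyadic intervals, and hence for all bounded Borel functions $\varphi$.

On $\mathcal I_l$, set $K(t)=u^l(t)\,\ell_l(\theta_l(t))^{\mathrm T}e^{-At}$. Then $z=e^{-At}x(t)$ satisfies
$$\dot z=e^{-At}Bu^l(t)\,\sigma\big(\ell_l(\theta_l(t))^{\mathrm T}z\big).$$
Since the input is bounded, $\|z(t)-x\|\le C_0$. If $z$ is replaced by $x$ on the right, the integral over $\mathcal I_l$ equals $F_l(x)\mathbf e_l$ by (18). The last component of (18) bounds the replacement error by (17). ∎

**Lemma 4.** Every smooth odd function $f:\mathbf R^d\to\mathbf R$ with compact support can be written as
$$f(y)=\int_{\|\omega\|=1}\int_0^\infty\sigma\Big(\frac{\omega^{\mathrm T}y}r\Big)p(\omega,r)\,\mathrm dr\,\mathrm d\omega,\qquad|p(\omega,r)|\le\frac{Cr}{(1+r)^4}.$$
The constant depends only on $d$, the radius of the support, and bounds for finitely many derivatives of $f$.

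**Proof.** Fourier inversion gives $f(y)=\int\sin(\xi^{\mathrm T}y)\hat f(\xi)\,\mathrm d\xi$ for a real odd Schwartz function $\hat f$. In polar coordinates, $f(y)=\int g_\omega(\omega^{\mathrm T}y)\,\mathrm d\omega$, where
$$g_\omega(v)=\int_0^\infty\sin(kv)\,\hat f(k\omega)\,k^{d-1}\,\mathrm dk.$$
The function $\hat f(k\omega)k^{d+1}$ and its first two derivatives vanish at $k=0$. Four integrations by parts therefore give $|g_\omega''(r)|\le C(1+r)^{-4}$. Since $g_\omega$ is odd and $g_\omega'(\infty)=0$, we have $g_\omega(v)=-\int_0^\infty rg_\omega''(r)\sigma(v/r)\,\mathrm dr$. Take $p=-rg''_\omega$. ∎

The third lemma provides a prescribed-time controller whose net effect on large states is almost zero.

**Lemma 5.** Let $T$ and $\Omega$ be as in Theorem 4. There are $\bar T>T$, $\alpha>0$ and a gain on $[0,\bar T)$, with $T$ as its only singular instant, that steers $\Omega$ and a neighborhood of the origin to zero at time $T$. Moreover, for every $x(0)=x$,
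$$\|e^{-A\bar T}x(\bar T)-x\|\le C(1+\|x\|)^{-\alpha}. \tag{19}$$

**Proof.** Add a small closed ball about the origin to $\Omega$. With the notation of Lemma 2, we have $\max_\Omega\|Lx\|<1$. The matrix $W$ is analytic on $[0,T]$ and invertible on $[0,T)$. Hence $(T-t)^pW^{-1}$ is analytic on $[0,T]$ for some integer $p\ge1$.

Let $q(t)=(1,t,\dots,t^{n-1})^{\mathrm T}$ and $z=e^{-At}x(t)$. On $[0,T)$, use the following perturbation of (5):
$$u_i=\sigma(k_i^{\mathrm T}z),\qquad k_i=-w_iW^{-1}b_i+\epsilon(T-t)^pq.$$
Without saturation, $\pi=W^{-1}z$ satisfies
$$\dot\pi=\epsilon(T-t)^pW^{-1}\sum_ib_iq^{\mathrm T}W\pi.$$
The coefficient is $O(\epsilon)$ on $[0,T]$. Thus $z=W\pi\to0$ as $t\uparrow T$, and $|k_i^{\mathrm T}z|\le\|Lx\|+O(\epsilon\|x\|)$. For small $\epsilon$, no solution starting in $\Omega$ saturates, so $\Omega$ is steered to zero.

The function $g_i=(T-t)^pk_i$ is analytic on $[0,T]$. The Gram determinant of its components is a polynomial in $\epsilon$ with nonzero leading coefficient. Fix a small $\epsilon$ for which these components are linearly independent for every $i$.

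By analyticity and compactness, there is $\nu\ge1$ such that $\max_{0\le j\le\nu}|\omega^{\mathrm T}g_i^{(j)}(t)|\ge c$ for all unit vectors $\omega$ and all $t\in[0,T]$. So $[0,T]$ splits into a bounded number of intervals, on each of which one of these derivatives has modulus at least $c/2$. Recall the sublevel estimate [21]: if $|f^{(j)}|\ge c$ on an interval and $j\ge1$, then $\{|f|\le\eta\}$ has measure at most $C_j(\eta/c)^{1/j}$ there. With $\alpha=1/\nu$, we obtain, for each fixed $R$,
$$\operatorname{meas}\{t\in[0,T]:|g_i(t)^{\mathrm T}x|\le R\}\le C_R(1+\|x\|)^{-\alpha}. \tag{20}$$

For arbitrary $x$, the displacement $z(t)-x$ is bounded on $[0,T]$. Fix any bound on $\|d\|$, and take $R$ large. Outside the set in (20), both $\sigma(k_i^{\mathrm T}z(t))$ and $\sigma(g_i^{\mathrm T}(x+d))$ then equal $\operatorname{sign}(g_i^{\mathrm T}x)$. Consequently,
$$z(T)=x+\Psi(z(T))+O\big((1+\|x\|)^{-\alpha}\big),\qquad\Psi(z)=\sum_i\int_0^Tb_i\,\sigma(g_i^{\mathrm T}z)\,\mathrm dt.$$
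From time $T$ on, apply Lemma 3 to $F(x')=-e^{AT}\Psi(e^{-AT}x')$, and put $\bar T=T+\tau_0$. This cancels $\Psi(z(T))$. By the same observation and (20), the error (17) is also $O((1+\|x\|)^{-\alpha})$. This proves (19). ∎

We call the gain of Lemma 5 a *terminal block* for $\Omega$. Write $A=A_{\mathrm c}\oplus A_{\mathrm s}$ as in Appendix B, and put $\xi=x_{\mathrm c}$. If $A$ is Hurwitz, everything that involves $\xi$ below is omitted.

***Step 1: A nonlinear model feedback.*** In real Jordan coordinates, $A_{\mathrm c}=S+J$, where $S$ is skew-symmetric and $J$ is the nilpotent shift. Each Jordan chain consists of $p$ cells of dimension one or two. On such a chain, let the diagonal matrix $G$ give the cells the weights $p,p-1,\dots,1$, and let $E$ be the inclusion of the last cell. Take direct sums over the chains. Then $S$ commutes with $J$, $G$ and $EE^{\mathrm T}$, and
$$\lambda^GJ\lambda^{-G}=\lambda J,\qquad\lambda^GE=\lambda E.$$

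Let $P^{-1}=\int_0^\infty e^{-t}X(t)\,\mathrm dt$, where $X(t)=e^{-Jt}EE^{\mathrm T}e^{-J^{\mathrm T}t}$. Then $P>0$ commutes with $S$ and solves the PLE $J^{\mathrm T}P+PJ-PEE^{\mathrm T}P=-P$. With $H=EE^{\mathrm T}P$, we have
$$(J-H)^{\mathrm T}P+P(J-H)\le-P,\qquad PG+GP\ge P. \tag{21}$$
The second inequality follows by differentiating $\lambda^GP^{-1}\lambda^G=\lambda\int_0^\infty e^{-t/\lambda}X(t)\,\mathrm dt$ at $\lambda=1$.

For $\lambda\ge\lambda_0=e^{4(1+s)}$, put
$$a(\lambda)=(\ln\lambda)^{-1-s},\qquad\Lambda(\lambda)=a(\lambda)\lambda^G.$$
Then $\|\Lambda(\lambda)^{-1}\|=1/(\lambda a(\lambda))$. For $\xi\ne0$, (21) shows that the derivative of $\ln|\Lambda(\lambda)^{-1}\xi|_P$ with respect to $\ln\lambda$ lies in $[-C,-1/4]$. Hence
$$\Big(\frac{\lambda'}\lambda\Big)^{1/4}\le\frac{|\Lambda(\lambda)^{-1}\xi|_P}{|\Lambda(\lambda')^{-1}\xi|_P}\le\Big(\frac{\lambda'}\lambda\Big)^C,\qquad\lambda_0\le\lambda\le\lambda'. \tag{22}$$

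Define
$$\rho(\xi)=\min\{\lambda\ge\lambda_0:|\Lambda(\lambda)^{-1}\xi|_P\le1\},\qquad\phi(\xi)=-a(\rho)H\Lambda(\rho)^{-1}\xi.$$
The function $\rho$ is even and continuous, with bounded sublevel sets. Where $\rho>\lambda_0$, it is smooth and $\|\xi\|\ge c\rho\,a(\rho)$.

Fix $t>0$ and $\beta\in\{0,1\}$. Suppose that $\xi^+=e^{A_{\mathrm c}t}(\xi+\beta t\phi(\xi)+e)$, where $\|e\|\le C\rho^{-c}$. Put $y=\Lambda(\rho)^{-1}\xi$, so that $|y|_P=1$ for $\rho>\lambda_0$. As $\rho\to\infty$,
$$\Lambda(\rho)^{-1}\xi^+=e^{St}\Big(y+\frac t\rho(J-\beta H)y+o(1/\rho)\Big).$$
By (21), the $P$-norm of this vector is at most $1-c/\rho$ if $\beta=1$. It is at most $1+C/\rho$ if $\beta=0$. So (22) gives, for large $\rho(\xi)$,
$$\rho(\xi^+)\le\rho(\xi)-c\quad(\beta=1),\qquad\qquad\rho(\xi^+)\le\rho(\xi)+C\quad(\beta=0). \tag{23}$$

By (19) and $\|x\|\ge c\rho\,a(\rho)$, the case $\beta=0$ applies to any terminal block. If instead $\rho(\xi)$ is bounded, so is $\xi^+$, because the input is bounded. Thus a terminal block increases $\rho$ by at most a constant, for every $x$.

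***Step 2: Realization by a linear gain.*** Choose a smooth function $\vartheta$, supported in $(-1,1)$, with $\sum_{j\in\mathbf Z}\vartheta(v-j)=1$. Let $j_0$ be large. For $j\ge j_0$, put $a_j=a(2^j)$, $\Lambda_j=\Lambda(2^j)$, $\theta_j=\|\Lambda_j^{-1}\|=2^{-j}/a_j\le1$, and
$$f_j(y)=a_j^{-1}\,\vartheta\big(\log_2\rho(\Lambda_jy)-j\big)\,\phi(\Lambda_jy).$$
Then
$$\phi(\xi)=\sum_{j\ge j_0}a_jf_j(\Lambda_j^{-1}\xi)\qquad\text{whenever }\rho(\xi)\ge2^{j_0}.$$

The $f_j$ are smooth, odd and supported in a fixed annulus. Their derivatives of each order are bounded uniformly in $j$. Indeed, on the support, $v=2^{-j}\rho(\Lambda_jy)\in[\frac12,2]$ solves
$$\Big(1+\frac{\ln v}{j\ln2}\Big)^{1+s}|v^{-G}y|_P=1.$$
This equation is smooth uniformly in $j$, and (22) bounds its derivative in $v$ away from zero.

Apply Lemma 4 to the components of $f_j$, and collect the densities in a vector $p_j(\omega,r)$. Take $\tau_0$ and $C_0$ from Lemma 3 with $M=1$. Let $F$ have zero $x_{\mathrm s}$-component, and let its $\xi$-component be
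$$F_{\mathrm c}(x)=\tau_0\sum_{j\ge j_0}a_j\iint\sigma\Big(\frac{\omega^{\mathrm T}\Lambda_j^{-1}\xi}{\max\{r,\theta_j\}}\Big)p_j(\omega,r)\,\mathrm dr\,\mathrm d\omega.$$
The linear forms in $\xi$ have norm at most $1$. The total variations are at most $C\tau_0\sum_{j\ge j_0}a_j$. Since $s>0$, this is at most $1$ for large $j_0$. So Lemma 3 gives a bounded gain on $[0,\tau_0)$, which we call the *outer cycle*.

We now estimate the errors. Write $y_j=\Lambda_j^{-1}\xi$ and
$$\Delta_j(\omega,r)=\sup_{\|d\|\le C_0}\Big|\sigma\Big(\frac{\omega^{\mathrm T}(y_j+\Lambda_j^{-1}d)}{\max\{r,\theta_j\}}\Big)-\sigma\Big(\frac{\omega^{\mathrm T}y_j}r\Big)\Big|.$$
For $\rho\ge2^{j_0}$, both $\|F_{\mathrm c}-\tau_0\phi\|$ and the error (17) are at most $C\sum_ja_j\iint\Delta_j\|p_j\|$.

We have $\Delta_j\le C\theta_j/r$. This follows from the Lipschitz property of $\sigma$ if $r\ge\theta_j$, and from $\Delta_j\le2$ otherwise. Moreover, $\Delta_j=0$ unless $|\omega^{\mathrm T}y_j|\le r+1+C_0$. The set of such unit vectors $\omega$ has measure at most $C(1+r)/(1+\|y_j\|)$. Therefore
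$$a_j\iint\Delta_j\|p_j\|\le\frac{Ca_j\theta_j}{1+\|y_j\|}\int_0^\infty\frac{\mathrm dr}{(1+r)^3}\le\frac{C\,2^{-j}}{1+\|y_j\|}.$$
By (22), $\|y_j\|\ge c(2^{-j}\rho)^{1/4}$ when $2^j\le\rho$. The sum over $j$ is thus $O(\rho^{-1/4})$, and (23) applies with $\beta=1$.

For bounded $\rho$, we again use the boundedness of the input. We conclude that there are $c_1,\rho_1>0$ such that the outer cycle satisfies
$$\rho(\xi^+)\le\max\{\rho(\xi)-c_1,\ \rho_1\},\qquad\forall x\in\mathbf R^n. \tag{24}$$

***Step 3: The periodic gain.*** There is $R_{\mathrm s}>0$ such that, for every input with values in $[-1,1]^m$,
$$\|x_{\mathrm s}(t)\|\le Ce^{-c(t-t_0)}\|x(t_0)\|+R_{\mathrm s}.$$
Let $\Omega'=\{x:\rho(\xi)\le\rho_1,\ \|x_{\mathrm s}\|\le2R_{\mathrm s}\}$. By Lemma 1, this compact set lies in the interior of $n^{-1/2}Z(0,T')$ for some $T'$, so it has a terminal block.

Let $M_1$ bound the increase of $\rho$ over each of the terminal blocks for $\Omega$ and $\Omega'$. Choose an integer $l$ with $lc_1\ge2M_1+1$. One period of the gain consists of the terminal block for $\Omega$, then $l$ outer cycles, then the terminal block for $\Omega'$. By Lemma 5 and Remark 1, the closed loop is uniformly stable and exact $T$-FTS on $\Omega$.

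Let $x(t_0)=x$, and let $t_1<t_2<\cdots$ be the later instants at which a block for $\Omega'$ begins. By (24),
$$\rho(\xi(t_{k+1}))\le\max\{\rho(\xi(t_k))-1,\ \rho_1\}.$$
Once $x(t_k)\in\Omega'$, that block steers the state to zero. Hence
$$\mathcal T(t_0,x)\le C\big(\rho(\xi(t_1))+\ln(2+\|x\|)\big). \tag{25}$$

It remains to compare (25) with the minimum time. Put $\Theta=2+T^*(x)$, so that $x\in Z(0,\Theta)$. Then $\ln(2+\|x\|)\le C\Theta$.

A row of $e^{-A_{\mathrm c}t}$ with $G$-weight $r$ is $O((1+|t|)^{r-1})$. Since $x\in Z(0,\Theta)$ and $t_1-t_0$ is at most one period, it follows that $\|\Theta^{-G}\xi(t_1)\|\le C$. For $\lambda\ge\max\{\Theta,\lambda_0\}$, we therefore have
$$|\Lambda(\lambda)^{-1}\xi(t_1)|_P\le C\,\frac\Theta\lambda\,\ln^{1+s}\lambda.$$
The right side is at most $1$ for $\lambda=C'\Theta\ln^{1+s}\Theta$, where $C'$ is a large constant independent of $x$. Thus $\rho(\xi(t_1))\le C'\Theta\ln^{1+s}\Theta$, and (25) gives (8). ∎
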